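\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\dz}{{\mathbb D}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ulA}{\underline{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spk}[1]{\langle#1\rangle}
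\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[$H_\infty$-Calculus: Uniform Estimates and the Sobolev Range]
{$H_\infty$-Calculus on Conic Manifolds with Boundary:\\
Uniform Estimates and the Exact Sobolev Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary realization $\ulA$ of a parameter-elliptic boundary value problem on a conic manifold we bound the Dunford integral $f(\ulA)$ by the supremum of $\spk{\lambda}|f(\lambda)|\,\|(\lambda-\ulA)^{-1}\|$ on the contour. The constant is the same for all realizations. For sectorial realizations we determine exactly the real $s$ for which there is a bounded $H_\infty$-calculus in the weighted $L_p$-Sobolev space of order $s$. Finally, a resolvent bound along one geometric sequence turns out to be necessary and sufficient for a bounded $H_\infty$-calculus modulo an unconditional sum of spectral subspaces of bounded dimension. This covers realizations without any sector of minimal growth.
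\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded $H_\infty$-calculus in the sense of McIntosh \cite{McI} gives access to imaginary powers, to maximal regularity, and hence to quasilinear parabolic equations; see \cite{DHP}. To fix the terminology, put
$$\Lambda=\Lambda(\theta)=\{\varrho e^{i\varphi}\mid \varrho\ge0,\ \theta\le\varphi\le2\pi-\theta\},\qquad 0<\theta<\pi,$$
and let $H$ consist of the holomorphic functions on $\cz\setminus\Lambda$ which are $O(\min(|\lambda|^\eps,|\lambda|^{-\eps}))$ for some $\eps>0$. If $\ulA$ is a closed operator in a Banach space whose resolvent $R(\lambda)=(\lambda-\ulA)^{-1}$ exists on $\partial\Lambda$, we write
\begin{equation}\label{dunford}
 f(\ulA)=\frac1{2\pi i}\int_{\partial\Lambda}f(\lambda)R(\lambda)\,d\lambda
\end{equation}
whenever the integral converges absolutely; $\cz\setminus\Lambda$ lies to the left of the contour. One calls $\Lambda$ a \emph{sector of minimal growth} if $R(\lambda)$ exists and is $O(|\lambda|^{-1})$ for large $\lambda\in\Lambda$. The operator has a \emph{bounded $H_\infty$-calculus} with respect to $\cz\setminus\Lambda$ if $\lambda R(\lambda)$ exists and is bounded on $\Lambda\setminus\{0\}$ and $\|f(\ulA)\|\le C\|f\|_\infty$ for $f\in H$.

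For boundary value problems on smooth manifolds such estimates go back to Seeley \cite{Se1} and Duong \cite{Du}. Coriasco, Schrohe, and Seiler \cite{CSS} considered realizations of a cone differential operator $A$ with boundary conditions $T$ on a conic manifold $\dz$. They obtained the calculus in the weighted $L_p$-space $\calH^{0,\gamma}_p(\dz)$ if the resolvent belongs to a parameter-dependent cone algebra, and verified this for the minimal extension under four ellipticity conditions. Roidos, Schrohe, and Seiler \cite{RSS} reached general realizations in $\calH^{0,\gamma}_p(\dz)$, under conditions on the principal symbols, the conormal symbol, and the model cone operator. Their proof uses the resolvent analysis of Gil, Krainer, and Mendoza \cite{GKM} and Krainer \cite{Kr}. If there is no boundary, the calculus is known in $\calH^{s,\gamma}_p$ for $s\ge0$, see Schrohe and Seiler \cite{SS}. In the presence of a boundary, higher smoothness requires compatibility conditions, as Denk and Dreher \cite{DD} showed for smooth domains. Recent results for the Laplacian concern weighted Sobolev spaces on the half-space \cite{LLRV,Ro} and mixed weights on conical domains \cite{CLW}.

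The main results of \cite{CSS,RSS} concern sectorial operators, and their constants depend on the realization. In Theorem \ref{uniform} we prove that
\begin{equation}\label{intro}
 \|f(\ulA)\|\le C\sup_{\lambda\in\partial\Lambda}\spk{\lambda}\,|f(\lambda)|\,\|R(\lambda)\|_{\calL(\calH^{0,\gamma}_2)},\qquad \spk{\lambda}=(1+|\lambda|^2)^{1/2},
\end{equation}
for every weight $\gamma$ and every realization whose spectrum misses $\partial\Lambda$, with one and the same constant $C$. Only the principal symbols are subject to a condition. The resolvent may grow at any rate, and there may be infinitely many eigenvalues inside $\Lambda$. For sectorial realizations, \eqref{intro} bounds the $H_\infty$-constant linearly by the sectoriality constant. A resolvent growth $\spk{\lambda}^{a-1}$ yields a calculus for functions of decay $\spk{\lambda}^{-a}$, with no loss in the exponent.

The norm on the left of \eqref{intro} can be taken in the Sobolev space $\calH^{s,\gamma}_p(\dz)$, with the compatibility conditions $TA^ku=0$ imposed as far as they make sense. If $\mu$ is the order of $A$ and $J$ the set of orders of the boundary conditions, the range of $s$ is
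$$s>\max J+\tfrac1p-\mu,\qquad s-\tfrac1p\notin J+\mu\nz_0 .$$
Theorem \ref{range} shows that this range is exact: for every other real $s$ the calculus fails, for every problem and every realization. The hypotheses of the main theorems of \cite{CSS,RSS} imply ours, so that the conclusions of these theorems are included as the case $s=0$.

In Section \ref{sec:non} we replace minimal growth by a bound for $\lambda_kR(\lambda_k)$ along a single sequence with $|\lambda_k|\asymp2^k$. This holds if and only if $\ulA$ is the direct sum of an operator with bounded $H_\infty$-calculus and of an unconditional sum of dyadic blocks of bounded dimension. Section \ref{sec:ex} treats the Dirichlet and Neumann Laplacians. It also shows that \eqref{intro} is sharp and exhibits a realization which is covered by Section \ref{sec:non} but has no sector of minimal growth.

Our method is to compare each realization with one fixed operator, $A+ct^{-\mu}$ for large $c$, to which the theorem of \cite{CSS} applies. The difference of the resolvents is concentrated at distance $|\lambda|^{-1/\mu}$ from the tip. Its summation is a discrete form of the Hardy inequality argument used for Green operators in \cite{CSS}. We also use the localization of Agranovich and Vishik \cite{AV}, Seeley's interpolation with boundary conditions \cite{Se2}, and Agmon's argument for the necessity of ray conditions \cite{Ag}. Section \ref{sec:non} is modelled on the spectral theory of Birkhoff-regular ordinary differential operators, cf.\ \cite[Chapter XIX]{DS}.

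\section{Boundary value problems on conic manifolds}

\subsection{Operators and ellipticity}

We work in the setting of \cite{CSS}. Near its singularity the compact space $\dz$ has the form ${[0,1[}\times X$, with coordinates $(t,x)$, where $X$ is a compact $n$-dimensional manifold with nonempty boundary. Let $M=\dz\setminus\{t=0\}$. We extend $t$ to a smooth function $M\to{]0,1]}$ and put $r=-\log t$. In the coordinates $(r,x)$, $M$ is a manifold with boundary $\partial M$ and an infinite cylindrical end. All norms refer to a metric which is a product on this end. We consider
$$A=t^{-\mu}P,\qquad T=(T_0,\ldots,T_{\mu-1}),\qquad T_j=t^{-j}S_j,\quad S_j=\gamma_0B_j .$$
Here $P$ is a differential operator of order $\mu\ge1$ in a hermitian bundle $E$, the $B_j$ have order $j$, $\gamma_0$ is the restriction to $\partial M$, and $T_j$ has values in a bundle $F_j$. On the end, $P$ and $B_j$ are polynomials in $t\partial_t=-\partial_r$ and $\partial_x$ with coefficients smooth up to $t=0$. Bundles will be omitted from the notation. We put
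$$J=\{j\mid F_j\ne0\}\ne\emptyset,\qquad m_-=\min J,\qquad m_+=\max J .$$

For $y\in\dz$, including the points with $t=0$, let $P_y$ and $S_y$ be the principal parts of $P$ and $S=(S_j)$ frozen at $y$; on the end they are formed in the coordinates $(r,x)$. Let $x_n$ denote the variable normal to the boundary. The problem is \emph{parameter-elliptic} with respect to $\Lambda$ if
\begin{itemize}
\item[(E1)] $\zeta-P_y(\xi)$ is invertible for all $y$ and $0\ne(\xi,\zeta)\in\rz^{n+1}\times\Lambda$;
\item[(E2)] for all $y$ in the closure of $\partial M$ and $0\neq(\xi',\zeta)\in\rz^n\times\Lambda$, the map
$$\begin{pmatrix}\zeta-P_y(\xi',D_n)\\ S_y(\xi',D_n)\end{pmatrix}:\calS(\overline\rz_+,E_y)\longrightarrow\calS(\overline\rz_+,E_y)\oplus\bigoplus_jF_{j,y}$$
is bijective.
\end{itemize}
These are the conditions of the same name in \cite{CSS}. If they are only required for $\zeta=0$, the problem is \emph{$\dz$-elliptic}. By compactness, (E1) and (E2) persist when $\theta$ is slightly decreased. Taking $\xi'=0$ in (E2) shows that $T$ is \emph{normal}: the coefficient of $\partial_{x_n}^j$ in $S_j$ is surjective, also at $t=0$.

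\emph{Except in Proposition \ref{agmon}, we assume throughout that $(A,T)$ is parameter-elliptic with respect to $\Lambda$.}

Freezing the coefficients at $t=0$ gives the model problem $(\wh A,\wh T)$ on $X^\wedge=\rz_+\times X$. Replacing in addition $-t\partial_t$ by $z\in\cz$ in $(P,S)$ gives the \emph{conormal symbol}, a family of boundary value problems on $X$. We shall use the following result; the norms of the spaces $\calK^{s,\gamma}_p$ are recalled in the proof of Proposition \ref{reference}.

\begin{theorem}[{\cite[Theorems 5.2 and 5.4]{CSS}}]\label{known}
Assume in addition that
\begin{itemize}
\item[\rm(E3)] the conormal symbol is invertible for $\re z=\frac{n+1}2-\gamma-\mu$;
\item[\rm(E4)] $\lambda-\wh A:\calK^{\mu,\gamma+\mu}_p(X^\wedge)\cap\ker\wh T\to\calK^{0,\gamma}_p(X^\wedge)$ is bijective for $0\ne\lambda\in\Lambda$.
\end{itemize}
Then, for some $c'\ge0$, the operator $c'+A$ with domain $\calH^{\mu,\gamma+\mu}_p(\dz)\cap\ker T$ has a bounded $H_\infty$-calculus in $\calH^{0,\gamma}_p(\dz)$ with respect to $\cz\setminus\Lambda$.
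\end{theorem}

\subsection{Function spaces}

Let $1<p<\infty$ and $s\in\rz$. We embed $M$ into its double across $\partial M$ and write $H^s_p$ for the space of restrictions to $M$ of the Bessel potential space on the double. The elements of the latter which are supported in $M$ form the space $\dot H^s_p$. Then
$$\calH^{s,\gamma}_p(\dz)=t^{\gamma-\frac{n+1}2}H^s_p .$$
Conjugation with a power of $t$ preserves our class of problems and their principal symbols. \emph{In all proofs we therefore take $\gamma=\frac{n+1}2$} and drop $\gamma$ from the notation.

The following standard properties carry over from the half-space \cite[Chapter 2]{Tr} by a uniform partition of unity. Both scales are stable under complex interpolation, and $(H^s_p)'=\dot H^{-s}_{p'}$. They coincide for $\frac1p-1<s<\frac1p$. If $s>0$ and $s-\frac1p\notin\gz$, then $\dot H^s_p$ is the common kernel in $H^s_p$ of the normal derivatives $\gamma_\nu=\gamma_0\partial_{x_n}^\nu$ with $\nu<s-\frac1p$.

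For $i\in\nz_0$ let $\chi_i$ be the characteristic function of $\{i\le r<i+1\}$, and put
$$U_i=\{|r-i|<1\},\qquad U_i^+=\{|r-i|<2\}.$$
We fix a partition of unity $\varphi_i=\varphi(r-i)$ subordinate to the $U_i$. Then $\|u\|_{H^s_p}^p\asymp\sum_i\|\varphi_iu\|^p_{H^s_p}$. The symbol $\|\cdot\|_p$ denotes both the norm of $L_p$ and the operator norm in $L_p$.

Let $V\Subset V'$ be sets of the form $\{|r-i|<a\}$, with fixed values of $a$. For $\sigma\ge0$, $1<p,q<\infty$, and $u\in H^\mu_q(V')$, local elliptic regularity gives
\begin{equation}\label{regularity}
\|u\|_{H^{\sigma+\mu}_p(V)}\lesssim\|Pu\|_{H^\sigma_p(V')}+\sum_j\|S_ju\|_{B^{\sigma+\mu-j-1/p}_{pp}(V'\cap\partial M)}+\|u\|_{L_q(V')}.
\end{equation}
The constant does not depend on $i$, because the translated coefficients converge in $C^\infty$ to those of an elliptic problem as $i\to\infty$.

\subsection{Realizations}

Put $\calD^p_{\max}=\{u\in H^\mu_p\mid Tu=0,\ Au\in L_p\}$. Let $\calD^p_{\min}$ be the closure, in the graph norm, of the smooth sections in $\ker T$ which vanish to infinite order at $t=0$. A \emph{realization} $\ulA$ is the action of $A$ on a space between these two. We need three facts from \cite{CSS2}; see also \cite[Sections 2 and 3]{RSS}.
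\begin{itemize}
\item[(R1)] $\calD^p_{\min}=\calD^p_{\max}\cap\bigcap_{\eps>0}t^{\mu-\eps}H^\mu_p$, and $\calD^p_{\max}=\calD^p_{\min}\oplus\calE$ with a finite-dimensional space $\calE$ independent of $p$. Moreover, $\calD^p_{\max}\subset t^\eps H^\mu_p$ for some $\eps>0$. In particular, resolvents are compact.
\item[(R2)] The conormal symbol is a Fredholm family of index zero, invertible with finitely many exceptions in each vertical strip. If it is invertible on $\re z=-\delta$, then $(P,S)$ is a Fredholm operator from $t^\delta H^\mu_p$ to $t^\delta\big(L_p\oplus\bigoplus_jB_{pp}^{\mu-j-1/p}\big)$.
\item[(R3)] There is an adjoint problem $(\wt A,\wt T)$ of the same kind, determined by Green's formula, such that taking adjoints interchanges minimal and maximal realizations. Hence $\ulA^*$ is a realization of $(\wt A,\wt T)$ in $L_{p'}$.
\end{itemize}
The adjoint problem is again parameter-elliptic with respect to $\Lambda=\overline\Lambda$, since the half-line realizations in (E2) are replaced by their adjoints, cf.\ \cite[Section 1.6]{Gr}. By (R1), a realization is given by a subspace $\underline\calE\subset\calE$. We use the same letter $\ulA$ for the operators with domains $\calD^p_{\min}\oplus\underline\calE$, $1<p<\infty$.

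\subsection{Compatibility conditions}

\begin{definition}
For $s,\gamma\in\rz$ and $1<p<\infty$ let
$$\calX^{s,\gamma}_p=\{u\in\calH^{s,\gamma}_p(\dz)\mid T_jA^ku=0\text{ whenever }j+k\mu<s-\tfrac1p\}.$$
We call $s$ \emph{admissible} if $s>m_++\frac1p-\mu$ and $s-\frac1p\notin J+\mu\nz_0$.
\end{definition}

There is no condition in $\calX^{s,\gamma}_p$ for $s\le m_-+\frac1p$. All $s$ with $\frac1p-1<s<\frac1p$ are admissible. The spaces do not change when a constant is added to $A$.

A bounded operator in $\calH^{0,\gamma}_p$ is said to \emph{act in} $\calX^{s,\gamma}_p$ if it leaves this space invariant ($s\ge0$) or extends continuously to it ($s<0$). We then write $\|\cdot\|_{s,p}$ for its norm there. If $R(\lambda)$ acts in $\calX^{s,\gamma}_p$, it is injective there, since $(\lambda-A)R(\lambda)g=g$ in the interior of $M$. Thus it is the resolvent of a closed operator in $\calX^{s,\gamma}_p$, again denoted by $\ulA$.

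For $\nu=j+k\mu$ with $0\le j<\mu$, put $C_\nu=t^\nu T_jA^k$. Then $C_\nu=\sum_{\nu'\le\nu}c_{\nu\nu'}\gamma_{\nu'}$ with tangential differential operators $c_{\nu\nu'}$ of order $\nu-\nu'$. By normality and (E1), $c_{\nu\nu}$ has a right inverse $c_\nu^+$, smooth up to $t=0$. Define
$$\pi_\nu=1-c_\nu^+c_{\nu\nu},\qquad \Gamma_\nu=c_\nu^+C_\nu+\pi_\nu\gamma_\nu .$$
Then $\Gamma_\nu$ equals $\gamma_\nu$ plus terms involving $\gamma_0,\ldots,\gamma_{\nu-1}$, and $C_\nu u=0$ is equivalent to $(1-\pi_\nu)\Gamma_\nu u=0$.

Fix $N\in\nz$. We patch the half-space liftings $h\mapsto\frac{x_n^\nu}{\nu!}\psi(x_n\spk{D'})h$, where $\psi$ is a test function equal to $1$ near $0$, and compose with the inverse of the triangular matrix relating $(\Gamma_\nu)_{\nu<N}$ to $(\gamma_\nu)_{\nu<N}$. This gives operators
\begin{equation}\label{lift}
L_\nu:B^{\sigma-\nu-1/p}_{pp}(\partial M)\to H^\sigma_p\quad(\sigma\in\rz),\qquad \Gamma_{\nu'}L_\nu=\delta_{\nu\nu'}\quad(\nu,\nu'<N),
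\end{equation}
which enlarge supports by less than $1$ in the variable $r$. For $s\le N$,
\begin{equation}\label{projection}
Q_s=1-\sum_{\nu<s-1/p}L_\nu(1-\pi_\nu)\Gamma_\nu
\end{equation}
is a bounded projection of $H^s_p$ onto $\calX^s_p$. The next lemma is the analog of Seeley's theorem \cite{Se2}.

\begin{lemma}\label{interpolation}
If $k\in\nz$ and $0<s<k\mu$ is admissible, then $\calX^s_p=[L_p,\calX^{k\mu}_p]_{s/k\mu}$.
\end{lemma}
\begin{proof}
Denote the right-hand side by $Y^s$. It embeds into $H^s_p$ and contains $\calX^{k\mu}_p$ densely, so $Y^s\subset\calX^s_p$. For the converse take $N=k\mu$, and let first $s-\frac1p\notin\gz$. For $u\in\calX^s_p$,
$$u-\sum_{\nu<s-1/p}L_\nu\pi_\nu\Gamma_\nu u\in\dot H^s_p=[L_p,\dot H^{k\mu}_p]_{s/k\mu}\subset Y^s .$$
By \eqref{lift}, $L_\nu\pi_\nu$ maps $B_{pp}^{-\nu-1/p}$ to $L_p$ and $B_{pp}^{k\mu-\nu-1/p}$ to $\calX^{k\mu}_p$. It therefore maps $B_{pp}^{s-\nu-1/p}$ to $Y^s$, and $u\in Y^s$. If $s$ is admissible and $s-\frac1p\in\gz$, then $Q_{s-\eps}=Q_s=Q_{s+\eps}$ for small $\eps$. Hence $\calX^s_p=[\calX^{s-\eps}_p,\calX_p^{s+\eps}]_{1/2}$, and reiteration applies.
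\end{proof}

\section{Estimates for the resolvent}

From now on, constants implied by $\lesssim$ and $\asymp$ may depend on $A$, $T$, $\theta$, $\gamma$, and the indices of the function spaces. Unless stated otherwise, they do not depend on $\lambda$, on $i$ and $j$, or on the realization.

\subsection{A reference operator}

For $\lambda\in\Lambda$ and $c\ge1$ consider the function $\zeta=\lambda t^\mu-c$. It has values in $\Lambda$ and satisfies
$$|\zeta|\asymp|\lambda|t^\mu+c,\qquad|\partial_r\zeta|\lesssim|\zeta| .$$
Given a weight $w=w(r)>0$ with $w'/w$ bounded, we use the norms
$$\tn{u}_k=\sum_{a=0}^k\big\|w|\zeta|^{(k-a)/\mu}\nabla^au\big\|_p,\qquad
\tn{h}_{k,\partial}=\inf\{\tn{v}_k\mid\gamma_0v=h\}.$$

\begin{lemma}\label{variable}
There is a $c_0=c_0(p,w)$ such that, for $c\ge c_0$ and $\lambda\in\Lambda$, the operator $\calA=(\zeta-P,S)$ is an isomorphism between the spaces defined by the norms $\tn{u}_\mu$ and $\tn{g}_0+\sum_j\tn{h_j}_{\mu-j,\partial}$. The norm of $\calA^{-1}$ is bounded uniformly in $\lambda$ and $c$. The same holds for the model problem on $X^\wedge\cong\rz_r\times X$.
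\end{lemma}
\begin{proof}
For $(P_y,S_y)$ on the whole space or the half-space, with $w=1$ and a constant $\zeta\in\Lambda\setminus\{0\}$, this is the classical solvability theorem for parameter-elliptic problems; see \cite{AV} and, for general $p$, \cite{Gr2}. The bound is uniform in $\zeta$ and $y$ by scaling and compactness.

Cover the manifold by coordinate balls of radius $\eta$ with centers $y_\alpha$, with overlap bounded independently of $\eta$, such that the balls meeting the boundary are centered on it. Choose a subordinate partition of unity $\phi_\alpha$, and functions $\psi_\alpha$ supported in the balls with $\psi_\alpha\phi_\alpha=\phi_\alpha$, with derivatives bounded uniformly in $\alpha$. Let $\calA_\alpha=(\zeta(y_\alpha)-P_{y_\alpha},S_{y_\alpha})$ and $\calQ=\sum_\alpha\psi_\alpha\calA_\alpha^{-1}\phi_\alpha$. On each ball $w$ is comparable to a constant, and $|\zeta-\zeta(y_\alpha)|\lesssim\eta|\zeta|$. Hence $\calQ$ is uniformly bounded once $c$ is large in terms of $\eta$. Moreover,
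\begin{align*}
\calA\calQ-1&=\sum_\alpha(\calA\psi_\alpha-\psi_\alpha\calA_\alpha)\calA_\alpha^{-1}\phi_\alpha,\\
\calQ\calA-1&=\sum_\alpha\psi_\alpha\calA_\alpha^{-1}(\phi_\alpha\calA-\calA_\alpha\phi_\alpha).
\end{align*}
The variation of $\zeta$ and of the principal coefficients contributes $O(\eta)$ to the norms of these operators. All other terms are of lower order, and $\tn{v}_{k-1}\lesssim c^{-1/\mu}\tn{v}_k$. So both norms are at most $C\eta+C_\eta c^{-1/\mu}$. Choose first $\eta$, then $c_0$, and use Neumann series.
\end{proof}

We fix $c$ so large that the lemma applies to the finitely many weights and exponents used below, and also to the adjoint problem. Define
$$B=A+ct^{-\mu},\qquad \calD(B)=t^\mu H^\mu_p\cap\ker T,\qquad R_B(\lambda)=(\lambda-B)^{-1}.$$

\begin{proposition}\label{reference}
The resolvent set of $B$ contains $\Lambda$, and
\begin{equation}\label{RB}
\|(|\lambda|+t^{-\mu})R_B(\lambda)\|_p\lesssim1,\qquad\lambda\in\Lambda .
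\end{equation}
If $f$ is bounded and holomorphic on $\cz\setminus\Lambda$ and $\spk{\lambda}^{-1}f$ is integrable over $\partial\Lambda$, then $\|f(B)\|_p\lesssim\|f\|_\infty$.
\end{proposition}
\begin{proof}
Since $\lambda-B=t^{-\mu}(\zeta-P)$, the first assertion is Lemma \ref{variable} with $w=t^{-\mu}$. The problem $(B,T)$ has the same principal symbols as $(A,T)$. We check (E3) and (E4) for it.

Suppose that the conormal symbol of $(B,T)$ annihilates $v\neq0$ at a point $z$ with $\re z=-\mu$. Let $\phi\ne0$ be a test function on $\rz$. As $\eps\to0$, the functions $\phi(\eps r)e^{zr}v(x)$ contradict Lemma \ref{variable} on $X^\wedge$ with $\lambda=0$ and $w=t^{-\mu}$. As the index is zero, (E3) follows.

Let $w_p$ be a smooth weight equal to $1$ for $t\le1$ and to $t^{(n+1)/p}$ for $t\ge2$. For $\gamma=\frac{n+1}2$, the norms of $\calK^{0,\gamma}_p$ and $\calK^{\mu,\gamma+\mu}_p$ are equivalent to
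$$\|w_pg\|_p\qquad\text{and}\qquad\sum_{a\le\mu}\|w_pt^{-\mu}(1+t)^{\mu-a}\nabla^au\|_p,$$
respectively. For fixed $\lambda\ne0$ we have $|\zeta|\asymp(1+t)^\mu$. So (E4) is Lemma \ref{variable} on $X^\wedge$ with $w=w_pt^{-\mu}$.

By Theorem \ref{known}, $c'+B$ has a bounded $H_\infty$-calculus. So has $B$, because $R_B(\lambda)-R_B(\lambda-c')=O(\spk{\lambda}^{-2})$ on $\Lambda$. For $f$ as in the statement, apply this to $f(\lambda)\frac{k\lambda}{1+k\lambda}\frac{k}{k+\lambda}\in H$ and let $k\to\infty$.
\end{proof}

By (R3) and the invertibility of both operators, $R_B(\lambda)^*$ is the resolvent at $\overline\lambda$ of the reference operator of the adjoint problem.

\subsection{Localization of the resolvent}

The first lemma controls solutions far from the tip, the second those close to it.

\begin{lemma}\label{local}
Let $1<q\le p<\infty$, $\lambda\in\Lambda$, and $\tau=1+\spk{\lambda}e^{-\mu i}$. Suppose that $u\in H^\mu_q(U_i^+)$ satisfies $Tu=0$ and $g:=(\lambda-A)u\in L_p(U_i^+)$. Then
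\begin{equation}\label{local1}
\|u\|_{L_p(U_i)}\lesssim\spk{\lambda}^{-1}\|g\|_{L_p(U_i^+)}+\|u\|_{L_q(U_i^+)} .
\end{equation}
If $g=0$, then for every $k\in\nz_0$
\begin{equation}\label{local2}
\|u\|_{H^k_p(U_i)}\lesssim\tau^{-1}\|u\|_{L_q(U_i^+)} .
\end{equation}
\end{lemma}
\begin{proof}
Put $N(V)=\sum_{a\le\mu}\tau^{1-a/\mu}\|\nabla^au\|_{L_p(V)}$ and $\beta=e^{-\mu i}\|g\|_{L_p(U_i^+)}$. We use nested sets $V\Subset V'\Subset U_i^+$ as in \eqref{regularity}. Since $Pu=\lambda t^\mu u-t^\mu g$, finitely many applications of \eqref{regularity} and of Sobolev's embedding give
\begin{equation}\label{crude}
N(V')\lesssim\tau^{K_0}\big(\beta+\|u\|_{L_q(U_i^+)}\big)
\end{equation}
with a fixed $K_0$. Let $\phi$ be supported in $V'$ and equal to $1$ on $V$. Then
$$(\zeta-P)(\phi u)=\phi t^\mu g-c\phi u-[P,\phi]u,\qquad S(\phi u)=[S,\phi]u,$$
and $|\zeta|\asymp\tau$ on $U_i^+$. Lemma \ref{variable} with $w=1$ yields $N(V)\lesssim\beta+\tau^{-1/\mu}N(V')$. Iterating finitely often and inserting \eqref{crude}, we obtain
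$$N(V)\lesssim\beta+\tau^{-K}\|u\|_{L_q(U_i^+)}$$
for any prescribed $K$. As $\tau e^{\mu i}\ge\spk{\lambda}$, this gives \eqref{local1}. If $g=0$, repeated use of \eqref{regularity} bounds $\|u\|_{H^k_p(U_i)}$ by a fixed power of $\tau$ times $N(V)$, for $V\Supset U_i$. This gives \eqref{local2}.
\end{proof}

\begin{lemma}\label{hardy}
There is a $\delta>0$ such that, for all $u\in\calD^p_{\max}$ and all integers $i\ge l\ge0$,
$$\|\chi_iu\|_p\lesssim e^{-\delta(i-l)}\big(\|u\|_p+e^{-\mu l}\|Au\|_p\big).$$
\end{lemma}
\begin{proof}
By (R1) and (R2) we can choose $0<\delta\le1$ such that $\calD^p_{\max}\subset t^\delta H^\mu_p$ and $(P,S)$ is Fredholm on $t^\delta H^\mu_p$. Since $\|\cdot\|_p$ is a continuous norm on this space and the kernel is finite-dimensional,
$$\|t^{-\delta}v\|_p\lesssim\|t^{-\delta}Pv\|_p+\sum_j\|t^{-\delta}S_jv\|_{B_{pp}^{\mu-j-1/p}}+\|v\|_p,\qquad v\in t^\delta H^\mu_p .$$
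Take $v=\omega(r-l)u$, where $\omega$ is smooth, vanishes on $]{-\infty},\frac14]$, and equals $1$ on $[\frac34,\infty[$. The commutators with $\omega(r-l)$ are supported in $U_l$, and by \eqref{regularity}
$$\|u\|_{H^\mu_p(U_l)}\lesssim\|u\|_p+e^{-\mu l}\|Au\|_p .$$
Also $\|t^{\mu-\delta}\omega(r-l)Au\|_p\lesssim e^{(\delta-\mu)l}\|Au\|_p$. Hence $\|t^{-\delta}v\|_p\lesssim e^{\delta l}(\|u\|_p+e^{-\mu l}\|Au\|_p)$. This proves the claim for $i>l$; for $i=l$ it is trivial.
\end{proof}

Let now $\ulA$ be any realization in $L_p$ and $\lambda\in\Lambda$ a point of its resolvent set. We write
$$G(\lambda)=R(\lambda)-R_B(\lambda),\qquad l(\lambda)=\lfloor\mu^{-1}\log\spk{\lambda}\rfloor,$$
so that $e^{\mu l(\lambda)}\asymp\spk{\lambda}$. Applying $R(\lambda)(\lambda-A)$ to a fixed test function shows that
\begin{equation}\label{lower}
\|R(\lambda)\|_p\gtrsim\spk{\lambda}^{-1}.
\end{equation}

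\begin{proposition}\label{blocks}
There is a $\delta>0$ such that, with $l=l(\lambda)$,
\begin{align}
\|\chi_iR(\lambda)\chi_j\|_p&\lesssim e^{-\delta(|i-l|+|j-l|)}\|R(\lambda)\|_p&&\text{for }|i-j|\ge3,\label{Rblock}\\
\|\chi_iG(\lambda)\chi_j\|_p&\lesssim e^{-\delta(|i-l|+|j-l|)}\|R(\lambda)\|_p&&\text{for all }i,j.\label{Gblock}
\end{align}
Moreover, $\|G(\lambda)\|_{\calL(L_p,H^\mu_p)}\lesssim\|R(\lambda)\|_p$.
\end{proposition}
\begin{proof}
We omit $\lambda$. It suffices to prove \eqref{Rblock} and \eqref{Gblock} with the factor $e^{-\delta|i-l|}$ alone. Indeed, the adjoint problem then gives them with $e^{-\delta|j-l|}$, and we take the geometric mean and halve $\delta$.

Let $i\ge l$. By \eqref{lower} we have $\|AR\|_p\lesssim\spk{\lambda}\|R\|_p$, so Lemma \ref{hardy} gives $\|\chi_iR\|_p\lesssim e^{-\delta(i-l)}\|R\|_p$. By \eqref{RB} and \eqref{lower}, $\|\chi_iR_B\|_p\lesssim e^{-\mu i}\lesssim e^{-\mu(i-l)}\|R\|_p$. Both estimates follow.

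Let $i<l$. If $|i-j|\ge3$, then $R\chi_jg$ solves the homogeneous problem on $U_i^+$, and \eqref{local2} gives $\|\chi_iR\chi_j\|_p\lesssim e^{-\mu(l-i)}\|R\|_p$. Next, $u=Gg$ belongs to $H^\mu_p\cap\ker T$ and satisfies
$$(\zeta-P)u=t^\mu(\lambda-B)(Rg-R_Bg)=-cRg .$$
Lemma \ref{variable} with $w=1$ gives $\tn{u}_\mu\lesssim\|Rg\|_p$. Since $|\zeta|\gtrsim1+\spk{\lambda}t^\mu$, we obtain both $\|\chi_iG\|_p\lesssim e^{-\mu(l-i)}\|R\|_p$ and the last assertion.
\end{proof}

We shall repeatedly use the following consequence of Young's inequality on $\gz$: if $\|\chi_i\Phi\chi_j\|_p\le Ke^{-\delta|i-j|}$ for all $i,j$, then $\|\Phi\|_p\lesssim K$.

\begin{proposition}\label{pindependent}
The part of the spectrum of $\ulA$ in $\Lambda$ does not depend on $p$. At the other points of $\Lambda$ the resolvents in $L_p$ and $L_q$ agree on $L_p\cap L_q$, and $\|R(\lambda)\|_p\asymp\|R(\lambda)\|_q$.
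\end{proposition}
\begin{proof}
Let $R=R(\lambda)$ exist in $L_q$. By \eqref{Rblock}, $\|\chi_iR\chi_j\|_q\lesssim e^{-\delta|i-j|}\|R\|_q$ for all $i,j$. If $p\ge q$, we apply \eqref{local1} to $R\chi_jg$ and use H\"older's inequality and \eqref{lower}. This gives $\|\chi_iR\chi_j\|_p\lesssim e^{-\delta|i-j|}\|R\|_q$. So $R$ extends to $L_p$ with $\|R\|_p\lesssim\|R\|_q$. For $p<q$ the same follows by duality.

It remains to identify the extension. Let $g$ be bounded with compact support. By \eqref{regularity}, $u=Rg\in\calD^p_{\max}$. Write $u=u_0+e$ with $u_0\in\calD^q_{\min}$ and $e\in\underline\calE$. Then $u_0\in\calD^p_{\max}$, and (R1) and \eqref{regularity} show that $\|u_0\|_{H^\mu_p(U_i)}=O(e^{-(\mu-\eps)i})$ for each $\eps>0$. Hence $u_0\in\calD^p_{\min}$. By density and closedness, $R$ is a right inverse of $\lambda-\ulA$ in $L_p$. It is also a left inverse, because the realizations in $L_p$ and $L_q$ have a common core.
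\end{proof}

\section{$H_\infty$-calculus in the Sobolev scale}

In this section we prove the following two theorems. Resolvent sets refer to $\calH^{0,\gamma}_2(\dz)$, and $\|\cdot\|$ is the operator norm in this space. On $\partial\Lambda$, bounded holomorphic functions are given by their nontangential limits, and suprema are essential suprema.

\begin{theorem}\label{uniform}
Let $(A,T)$ be parameter-elliptic with respect to $\Lambda$. Let $\gamma\in\rz$ and $1<p<\infty$, and let $s$ be admissible. There is a constant $C$ such that the following holds for every realization $\ulA$.
\begin{itemize}
\item[a)] For each $\lambda\in\Lambda$ in the resolvent set, $R(\lambda)$ acts in $\calX^{s,\gamma}_p$, and
$$C^{-1}\|R(\lambda)\|\le\|R(\lambda)\|_{s,p}\le C\|R(\lambda)\| .$$
\item[b)] Suppose that the resolvent set contains $\partial\Lambda$. If $f$ is bounded and holomorphic on $\cz\setminus\Lambda$ and \eqref{dunford} converges absolutely, then
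$$\|f(\ulA)\|_{s,p}\le C\sup_{\lambda\in\partial\Lambda}\spk{\lambda}\,|f(\lambda)|\,\|R(\lambda)\| .$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{range}
Let $(A,T)$ be parameter-elliptic with respect to $\Lambda$, and let $\ulA$ be a realization whose resolvent set contains $\Lambda$. For arbitrary $s,\gamma\in\rz$ and $1<p<\infty$ the following are equivalent:
\begin{itemize}
\item[i)] The resolvent acts in $\calX^{s,\gamma}_p$ for $\lambda\in\Lambda$, and $\ulA$ has a bounded $H_\infty$-calculus there with respect to $\cz\setminus\Lambda$.
\item[ii)] The resolvent acts in $\calX^{s,\gamma}_p$ for $\lambda\in\Lambda$, and $\sup_\Lambda\|\lambda R(\lambda)\|_{s,p}<\infty$.
\item[iii)] $s$ is admissible, and $\sup_\Lambda\|\lambda R(\lambda)\|<\infty$.
\end{itemize}
\end{theorem}

If $\Lambda$ is a sector of minimal growth for $\ulA$, Theorem \ref{range} applies to $c'+\ulA$ for large $c'$. By the main theorem of \cite{Kr}, this is the case when $\Lambda$ is a sector of minimal growth for the associated realization of the model problem.

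The proof of Theorem \ref{uniform} has two steps. We first compare with the reference operator in $L_p$. We then pass to $\calX^s_p$ by commuting with powers of $A$ on each set $U_j$ separately. For use in Section \ref{sec:non} we allow general contours. Let $\mm$ be a locally finite complex measure on the intersection of $\Lambda$ with the resolvent set, such that $\int\|R(\lambda)\|\,d|\mm|<\infty$. Put
$$R[\mm]=\int R(\lambda)\,d\mm,\qquad R_B[\mm]=\int R_B(\lambda)\,d\mm,\qquad
[\mm]=\sup_{l\in\nz_0}\int_{l(\lambda)=l}\|R(\lambda)\|\,d|\mm| .$$
By Proposition \ref{pindependent}, the norm in the last integral may be taken in any $L_p$.

\subsection{The uniform estimate}

\begin{proposition}\label{green}
We have $\|R[\mm]-R_B[\mm]\|_p\lesssim[\mm]$.
\end{proposition}
\begin{proof}
By \eqref{Gblock},
$$\int\|\chi_iG(\lambda)\chi_j\|_p\,d|\mm|\lesssim[\mm]\sum_le^{-\delta(|i-l|+|j-l|)}\lesssim[\mm]\,e^{-\delta|i-j|/2}.\qedhere$$
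\end{proof}

\begin{proposition}\label{sobolev}
If $s$ is admissible, then $R[\mm]$ acts in $\calX^s_p$, and
$$\|R[\mm]\|_{s,p}\lesssim\|R[\mm]\|_p+[\mm]\lesssim\|R_B[\mm]\|_p+[\mm].$$
\end{proposition}
\begin{proof}
The second inequality is Proposition \ref{green}. Write $\Phi=R[\mm]$ and $K=\|\Phi\|_p+[\mm]$.

Let first $s=k\mu$ with $k\in\nz$. For $u\in\calX^s_p$ put $u_j=Q_s(\varphi_ju)$, cf.\ \eqref{projection}. Then $u_j\in\calX^s_p$ is supported in $U_j^+$, and
$$u=\sum_ju_j,\qquad\sum_j\|u_j\|^p_{H^s_p}\lesssim\|u\|_{H^s_p}^p .$$
For $a<k$, $A^au_j$ is a compactly supported element of $H^\mu_p\cap\ker T$, so it lies in $\calD^p_{\min}$. Hence $u_j$ and $\Phi u_j$ belong to $\calD(\ulA^k)$, and $A^a\Phi u_j=\Phi A^au_j$ for $a\le k$. In particular, $TA^a\Phi u_j=0$ for $a<k$. Iterating \eqref{regularity}, we find for $|i-j|<6$
$$\|\Phi u_j\|_{H^s_p(U_i)}\lesssim\sum_{a=0}^ke^{-a\mu i}\|\Phi A^au_j\|_p\lesssim\|\Phi\|_p\|u_j\|_{H^s_p}.$$
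For $|i-j|\ge6$, the section $R(\lambda)u_j$ solves the homogeneous problem on $U_i^+$. By \eqref{local2} and \eqref{Rblock},
$$\|\Phi u_j\|_{H^s_p(U_i)}\lesssim\int\|R(\lambda)u_j\|_{L_p(U_i^+)}\,d|\mm|\lesssim[\mm]\,e^{-\delta|i-j|/2}\|u_j\|_p .$$
By Young's inequality, $\sum_j\Phi u_j$ converges in $H^s_p$, and its norm is $\lesssim K\|u\|_{H^s_p}$. The terms lie in the closed subspace $\calX^s_p$, so $\|\Phi\|_{s,p}\lesssim K$. Lemma \ref{interpolation} extends this to all admissible $s\ge0$.

Now let $m_++\frac1p-\mu<s<0$ and $\sigma=-s$. Assume first that $\sigma-\frac1{p'}\notin\gz$. The operator $\Phi^*$ has the same form as $\Phi$, with $\ulA^*$ in place of $\ulA$. It is therefore bounded, with norm $\lesssim K$, in the space $\wt\calX^\sigma_{p'}$ associated with $(\wt A,\wt T)$. We claim that $\wt\calX^\sigma_{p'}=\dot H^\sigma_{p'}$.

The boundary term in Green's formula has the form
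$$\sum_{j+\nu\le\mu-1}(\mathfrak a_{\nu j}\gamma_ju,\gamma_\nu v)_{\partial M},$$
where $\mathfrak a_{\nu j}$ is an invertible bundle map if $j+\nu=\mu-1$. Any $u$ with $\gamma_0u=\ldots=\gamma_{m_+}u=0$ satisfies $Tu=0$. Varying successively $\gamma_{\mu-1}u,\ldots,\gamma_{m_++1}u$, we see that $\wt Tv=0$ forces $\gamma_\nu v=0$ for $\nu\le\mu-2-m_+$. As $\wt T$ is normal, its components of these orders have full rank. Since $\sigma-\frac1{p'}<\mu-1-m_+$, only these orders occur in the definition of $\wt\calX^\sigma_{p'}$, and the claim follows.

By duality, $\Phi$ is bounded in $H^s_p=\calX^s_p$ with norm $\lesssim K$. The finitely many omitted values of $s$ are obtained by interpolation.
\end{proof}

Taking a point mass for $\mm$ and using \eqref{RB} and \eqref{lower}, we obtain
\begin{equation}\label{upper}
\|R(\lambda)\|_{s,p}\lesssim\|R(\lambda)\|\qquad\text{for admissible }s .
\end{equation}

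\begin{lemma}\label{reverse}
Let $s\in\rz$ be arbitrary and $\lambda\in\Lambda$. If $R(\lambda)$ acts in $\calX^s_p$, then $\|R(\lambda)\|\lesssim\|R(\lambda)\|_{s,p}$.
\end{lemma}
\begin{proof}
For $s=0$ this is Proposition \ref{pindependent}. Otherwise choose $s'\in{]\frac1p-1,\frac1p[}$ with $ss'<0$. If $s>0$, then $R(\lambda)$ maps $\dot H^s_p\subset\calX^s_p$ to $H^s_p$, and it maps $\dot H^{s'}_p=H^{s'}_p$ to itself. If $s<0$, it is bounded in both $H^s_p$ and $H^{s'}_p$. In either case, interpolation and \eqref{upper} for $s'$ give, with some $0<\vartheta<1$,
$$\|R(\lambda)\|\asymp\|R(\lambda)\|_p\lesssim\|R(\lambda)\|_{s,p}^{\vartheta}\,\|R(\lambda)\|^{1-\vartheta}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Part a) is \eqref{upper} together with Lemma \ref{reverse}. For b), let $K$ be the supremum on the right-hand side, and let $d\mm=(2\pi i)^{-1}f(\lambda)\,d\lambda$ on $\partial\Lambda$. The part of $\partial\Lambda$ where $l(\lambda)=l$ has length $\lesssim e^{\mu l}$, so $[\mm]\lesssim K$. By Proposition \ref{reference}, the maximum principle, and \eqref{lower},
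$$\|R_B[\mm]\|_p=\|f(B)\|_p\lesssim\|f\|_\infty\lesssim K .$$
Now apply Proposition \ref{sobolev}.
\end{proof}

\subsection{Necessity of the conditions}

We use the standard fact that, in a reflexive space, an operator with $\lambda R(\lambda)$ bounded for $\lambda\to-\infty$ is densely defined, and that $\lambda R(\lambda)\to1$ strongly in this case.

\begin{proposition}\label{necessity}
Let $\ulA$ be any realization whose resolvent set contains $\Lambda$.
\begin{itemize}
\item[a)] If $s\le m_++\frac1p-\mu$, then $R(\lambda)$ acts in $\calX^s_p$ for no $\lambda\in\Lambda$.
\item[b)] If $s-\frac1p\in J+\mu\nz_0$, then $\lambda R(\lambda)$ is not a bounded family of operators in $\calX^s_p$ as $\lambda\to-\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
For each $\nu\in J+\mu\nz_0$, the operators \eqref{lift} provide a smooth, compactly supported section $v$ with
\begin{equation}\label{testv}
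\gamma_0v=\ldots=\gamma_{\nu-1}v=0,\qquad C_\nu v\ne0 .
\end{equation}

a) Take $\nu=m_+$. By \cite[Section 2.9.3]{Tr}, $v$ is the limit in $H^{\nu+1/p}_p$ of test functions $v_k$ which vanish near $\partial M$ and are supported in a fixed compact set. Then $(\lambda-A)v_k\to(\lambda-A)v$ in $H^s_p$, and $R(\lambda)(\lambda-A)v_k=v_k$. If $R(\lambda)$ were bounded in $H^s_p$, it would follow that $v=R(\lambda)(\lambda-A)v\in\calD(\ulA)$. This contradicts $T_\nu v\ne0$.

b) Let $\nu=s-\frac1p=j+k\mu$, and suppose that the family is bounded. By \eqref{testv}, $v\in\calX^s_p$. Hence $u=u_\lambda=v-\lambda R(\lambda)v$ satisfies
$$\eps_\lambda:=\|u\|_{H^s_p}\to0\qquad(\lambda\to-\infty).$$
By \eqref{regularity}, $u$ is smooth on $M$. Moreover, $Tu=Tv$ and $\lambda u=Au-Av$. From
$$A^kR(\lambda)v=\lambda^kR(\lambda)v-\sum_{a<k}\lambda^{k-1-a}A^av$$
and \eqref{testv} we get $C_\nu R(\lambda)v=0$, so $C_\nu u=C_\nu v$.

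Let $\phi$ be smooth with compact support and equal to $1$ near the support of $v$. The equation for $u$, first read directly and then combined with \eqref{regularity}, gives
$$\|\phi u\|_{H^{s-\mu}_p}=O(|\lambda|^{-1}),\qquad\|\phi u\|_{H^{s+\mu}_p}=O(|\lambda|\eps_\lambda+1).$$
Now $(H_p^{s-\mu},H_p^{s+\mu})_{1/2,1}=B^{\nu+1/p}_{p,1}$, and the traces of order at most $\nu$ are continuous from this space to $L_p(\partial M)$; see \cite{Tr}. Therefore
$$\|C_\nu v\|_{L_p(\partial M)}\le\|C_\nu(\phi u)\|_{L_p(\partial M)}=O\big((\eps_\lambda+|\lambda|^{-1})^{1/2}\big)\longrightarrow0,$$
which contradicts \eqref{testv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By definition, i) implies ii). Lemma \ref{reverse} and Proposition \ref{necessity} show that ii) implies iii). Theorem \ref{uniform} shows that iii) implies i).
\end{proof}

The compatibility conditions cannot be weakened. For smooth domains, compare \cite{DD}.

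\begin{corollary}
Let $\ulA$ be as in Theorem \ref{range}, with $\sup_\Lambda\|\lambda R(\lambda)\|<\infty$. Then $\ulA$ has a bounded $H_\infty$-calculus
\begin{itemize}
\item[a)] in $\calH^{s,\gamma}_p(\dz)$ if and only if $m_++\frac1p-\mu<s<m_-+\frac1p$;
\item[b)] in $\{u\in\calH^{s,\gamma}_p(\dz)\mid T_ju=0\text{ for }j<s-\frac1p\}$ if and only if
$$m_++\tfrac1p-\mu<s<m_-+\tfrac1p+\mu\qquad\text{and}\qquad s-\tfrac1p\notin J .$$
\end{itemize}
\end{corollary}
\begin{proof}
Let $s\ge0$, and let $Y$ be a closed subspace of $H^s_p$ in which $\lambda R(\lambda)$ is a bounded family. For $u\in Y$ and $k\mu>s$, the sections $(\lambda R(\lambda))^ku$ lie in $\calD(\ulA^k)\cap H^s_p\subset\calX^s_p$ and converge to $u$ as $\lambda\to-\infty$. Hence $Y\subset\calX^s_p$. The spaces in a) and b) equal $\calX^s_p$ for $s\le m_-+\frac1p$ and $s\le m_-+\frac1p+\mu$, respectively. For larger $s$ they are strictly larger, by \eqref{testv}. Now apply Theorem \ref{range}.
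\end{proof}

Parameter-ellipticity is necessary as well. The proof is an adaptation of Agmon's \cite{Ag}.

\begin{proposition}\label{agmon}
Let $(A,T)$ be $\dz$-elliptic with $T$ normal. If $\Lambda$ is a sector of minimal growth for some realization in some $\calH^{0,\gamma}_p(\dz)$, then {\rm(E1)} and {\rm(E2)} hold.
\end{proposition}
\begin{proof}
Let $y\in\dz$ and $0\ne\zeta\in\Lambda$. Choose $y_k\in M$ converging to $y$, with $y_k\in\partial M$ if $y$ lies in the closure of $\partial M$. Dilate the charts centered at $y_k$ by the factor $k$, and put $\lambda_k=\zeta k^\mu t(y_k)^{-\mu}$. Then $k^{-\mu}t(y_k)^\mu A$ and $k^{-j}S_j$ converge to $P_y$ and $S_{j,y}$, with coefficients converging in $C^\infty_{\rm loc}$.

Let $u$ be a test function, with $S_yu=0$ in the boundary case. By normality we can add terms $x_n^j\psi(x_n)h_j(x')$, successively for $j=0,\ldots,\mu-1$, so that the dilated boundary conditions hold. These terms tend to zero as $k\to\infty$. Minimal growth thus gives in the limit
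$$|\zeta|\,\|u\|_p\le C\|(\zeta-P_y(D))u\|_p,$$
with $C$ independent of $y$ and $\zeta$.

Inserting $u=\phi(\eps x)e^{ix\xi}v$ and letting $\eps\to0$ yields $|\zeta||v|\le C|(\zeta-P_y(\xi))v|$ at interior points, and by continuity at all points. This is (E1). If $v$ lies in the kernel of the map in (E2), insert $\phi(\eps x')\psi(\eps x_n)e^{ix'\xi'}v(x_n)$, corrected as above by terms of relative size $O(\eps)$. It follows that $v=0$. Finally, by (E1) the operator $\zeta-P_y(\xi',D_n)$ is surjective on $\calS(\overline\rz_+,E_y)$, and the dimension of its kernel is constant on the connected set $(\rz^n\times\Lambda)\setminus\{0\}$. For $\zeta=0$ it equals $\sum_j\dim F_{j,y}$. So injectivity implies bijectivity in (E2).
\end{proof}

The resolvent structure assumed in \cite[Theorem 4.1]{CSS} implies minimal growth, by \cite[Theorem 3.4]{CSS}. Thus Proposition \ref{agmon} and Theorem \ref{range} extend that theorem from $s=0$ to all admissible $s$.

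\section{Realizations without a sector of minimal growth}\label{sec:non}

We now replace the resolvent estimate in $\Lambda$ by the following condition.
\begin{itemize}
\item[(G)] There are a constant $K\ge1$ and, for all large $k\in\nz$, points $\lambda_k\in\Lambda$ of the resolvent set such that $K^{-1}2^k\le|\lambda_k|\le K2^k$ and $\|\lambda_kR(\lambda_k)\|\le K$.
\end{itemize}
By a Neumann series, (G) is stable under adding a constant to $\ulA$. As it implies that the spectrum is discrete, it is no restriction to take $\ulA$ invertible. In this section constants may depend on the realization.

\begin{theorem}\label{splitting}
Let $(A,T)$ be parameter-elliptic with respect to $\Lambda$, and let $\ulA$ be an invertible realization satisfying {\rm(G)}. Then there are pairwise disjoint finite sets $\sigma_k$ of eigenvalues, $k\in\nz_0$, with $\sigma_k\subset\{2^k\le|\lambda|\le2^{k+2}\}$ for $k\ge1$, whose Riesz projections $\Pi_k$ have the following properties for all $1<p<\infty$ and all admissible $s$.
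\begin{itemize}
\item[a)] The ranks of the $\Pi_k$ are bounded, $\|\ulA\Pi_k\|\lesssim2^k$, and $\sum_k\Pi_ku$ converges unconditionally in $\calX^{s,\gamma}_p$ for every $u\in\calX^{s,\gamma}_p$.
\item[b)] Let $\Pi=1-\sum_k\Pi_k$. The part of $\ulA$ in $\Pi\calX^{s,\gamma}_p$ has no spectrum in $\Lambda$ and has a bounded $H_\infty$-calculus with respect to $\cz\setminus\Lambda$.
\end{itemize}
Conversely, if there are such sets with {\rm a)} and {\rm b)} for $s=0$ and $p=2$, then {\rm(G)} holds.
\end{theorem}

Choose $\theta_0<\theta_1<\theta_2<\theta_3<\theta$ such that the problem is parameter-elliptic with respect to $\Lambda(\theta_0)$, and write $\Lambda_a=\Lambda(\theta_a)$. We use the preceding sections with $\Lambda_0$ in place of $\Lambda$. Fix an integer $\kappa>2(n+1)/\mu$, and let $\|\cdot\|_{\mathfrak S}$ denote the norm of the Schatten class of order $\kappa$ in $L_2$.

\begin{lemma}\label{schatten}
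For $\lambda\in\Lambda_0$ in the resolvent set, $\|G(\lambda)\|_{\mathfrak S}\lesssim\|R(\lambda)\|$.
\end{lemma}
\begin{proof}
By Proposition \ref{blocks} and interpolation, $\varphi_iG(\lambda)$ maps $L_2$ to $H^{\mu/2}_2$ with norm $\lesssim e^{-\delta|i-l(\lambda)|/2}\|R(\lambda)\|$. Consider the embedding into $L_2$ of the elements of $H^{\mu/2}_2$ supported in $\overline U_i$. Its $k$-th singular value is $\lesssim k^{-\mu/(2n+2)}$, uniformly in $i$, so its Schatten norm is bounded. Now sum over $i$.
\end{proof}

\begin{lemma}\label{contours}
Assume {\rm(G)}, with $\ulA$ invertible. There are angles $\vartheta_k\in[\theta_1,\theta_2]$, $k\ge0$, and radii $\varrho_0=0$, $\varrho_k\in[2^k,\frac32 2^k]$, $k\ge1$, such that $\spk{\lambda}R(\lambda)$ exists and is uniformly bounded on the boundaries of the sets
$$W_k=\{\lambda\in\operatorname{int}\Lambda(\vartheta_k)\mid\varrho_k<|\lambda|<\varrho_{k+1}\}.$$
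\end{lemma}
\begin{proof}
Let $\Omega=\{z\in\operatorname{int}\Lambda_0\mid(2K)^{-1}<|z|<8K\}$. For $\lambda\in2^k\Omega$ and $k$ large, the operator $V_k(\lambda)=1+(\lambda-\lambda_k)R_B(\lambda_k)$ has the uniformly bounded inverse $1+(\lambda_k-\lambda)R_B(\lambda)$. We factor
\begin{gather*}
(\lambda-\ulA)R(\lambda_k)=1+(\lambda-\lambda_k)R(\lambda_k)=V_k(\lambda)\big(1+N_k(\lambda)\big),\\
N_k(\lambda)=(\lambda-\lambda_k)V_k(\lambda)^{-1}G(\lambda_k).
\end{gather*}
By Lemma \ref{schatten} and (G), $\|N_k(\lambda)\|_{\mathfrak S}\lesssim1$. The regularized determinant $\det_\kappa(1+N)$ depends holomorphically on $N$ and vanishes precisely when $1+N$ is not invertible. On bounded subsets of the Schatten class, both $\det_\kappa(1+N)$ and $\det_\kappa(1+N)\,(1+N)^{-1}$ are bounded; see \cite[Section XI.9]{DS}. Hence the functions $d_k(z)=\det_\kappa(1+N_k(2^kz))$ are holomorphic and uniformly bounded on $\Omega$, and
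\begin{equation}\label{det}
d_k(2^{-k}\lambda_k)=1,\qquad\|R(2^kz)\|\lesssim2^{-k}|d_k(z)|^{-1}\quad\text{if }d_k(z)\neq0 .
\end{equation}

We claim that there is an $\eta>0$ with the following property. For every large $k$ one finds $\varrho\in[1,\frac32]$ and $\vartheta\in[\theta_1,\theta_2]$ such that $|d_k|\ge\eta$ on the arc $\{|z|=\varrho\}\cap\Lambda_1$ and on the segments $[1,4]\,e^{\pm i\vartheta}$. Suppose not. Then there is a subsequence along which the best such $\eta$ tends to zero, and by Montel's theorem we may assume that it converges locally uniformly to some $d$. The points $2^{-k}\lambda_k$ stay in a compact subset of the connected set $\Omega$, so $d\not\equiv0$. We can therefore choose $\varrho$ and $\vartheta$ such that $d$ has no zero on the arc and on the segments. This is a contradiction.

For large $k$ put $\varrho_k=2^k\varrho$ and $\vartheta_k=\vartheta$, and use \eqref{det}. For the finitely many other $k$ it suffices to choose the radii and angles so as to avoid the spectrum, which is discrete and does not contain $0$.
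\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
Let $\sigma_k$ be the set of eigenvalues in $W_k$. As $R_B$ is holomorphic near $\overline W_k$,
$$\Pi_k=\frac1{2\pi i}\int_{\partial W_k}R(\lambda)\,d\lambda=\frac1{2\pi i}\int_{\partial W_k}G(\lambda)\,d\lambda .$$
The length of $\partial W_k$ is $\lesssim2^k$. Lemmas \ref{schatten} and \ref{contours} give
$$(\operatorname{rank}\Pi_k)^{1/\kappa}\le\|\Pi_k\|_{\mathfrak S}\lesssim1 .$$
Inserting a factor $\lambda$ in the first integral gives $\|\ulA\Pi_k\|\lesssim2^k$. A finite sum $\sum a_k\Pi_k$ with $|a_k|\le1$ has the form $R[\mm]$ with $R_B[\mm]=0$ and $[\mm]\lesssim1$. By Proposition \ref{sobolev}, these sums are uniformly bounded in $\calX^s_p$. In a reflexive space this implies unconditional convergence of $\sum_k\Pi_ku$. Thus a) holds, and $\Pi$ is a bounded projection commuting with the resolvent.

Let $W$ be the interior of $\bigcup_k\overline W_k$. It contains $\Lambda\setminus\{0\}$. Let $\Gamma=\partial W$, oriented so that $W$ lies to the right. For $f$ holomorphic on $\cz\setminus\Lambda_3$ and $O(\spk{\lambda}^{-\eps})$ for some $\eps>0$, put
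$$\Phi(f)=\frac1{2\pi i}\int_\Gamma f(\lambda)R(\lambda)\,d\lambda .$$
In the corresponding integral for $R_B$ we can move the contour to $\partial\Lambda_0$. Propositions \ref{reference} and \ref{sobolev} then yield
\begin{equation}\label{Phi}
\|\Phi(f)\|_{s,p}\lesssim\sup_{\cz\setminus\Lambda_3}|f| .
\end{equation}

Let $z\in\Lambda$ be a point of the resolvent set lying in one of the $W_k$. Integrating the identity $(\lambda-z)^{-1}R(\lambda)=(\lambda-z)^{-1}R(z)-R(z)R(\lambda)$ gives, for large $N$,
$$R(z)\Big(1-\sum_{k\le N}\Pi_k\Big)=\frac1{2\pi i}\sum_{k\le N}\int_{\partial W_k}\frac{R(\lambda)}{\lambda-z}\,d\lambda .$$
The contributions of the common arcs cancel, and that of the outermost arc is $O(2^{-N})$. Hence
\begin{equation}\label{RPi}
R(z)\Pi=\Phi\big((z-\cdot)^{-1}\big).
\end{equation}
The right-hand side is holomorphic in $z\in W$, and by \eqref{Phi} its norm is $\lesssim|z|^{-1}$ on $\Lambda\setminus\{0\}$. So the part $\ulA_0$ of $\ulA$ in $\Pi\calX^s_p$ has no spectrum in $\Lambda$, and $z(z-\ulA_0)^{-1}$ is bounded there. For $f\in H$, insert \eqref{RPi} into \eqref{dunford}. Since $|z-\lambda|\gtrsim|z|+|\lambda|$ for $z\in\partial\Lambda$ and $\lambda\in\Gamma$, Fubini's theorem and Cauchy's formula give $f(\ulA_0)\Pi=\Phi(f)$. Now b) follows from \eqref{Phi}.

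For the converse, the bound on the ranks allows us to choose, for large $k$, a point $\lambda_k\in[-2^{k+1},-2^k]$ at distance $\gtrsim2^k$ from $\bigcup_j\sigma_j$. On the range of $\Pi_j$, the operator $\lambda_k-\ulA$ has norm $\lesssim2^{\max(j,k)}$, and its eigenvalues have modulus $\gtrsim2^{\max(j,k)}$. As the dimension is bounded, Cramer's rule shows that its inverse has norm $\lesssim2^{-\max(j,k)}$. Together with b), this shows that $\lambda_k$ is not an eigenvalue. The contributions of $\Pi$ and of $\sum_{j\ge k}\Pi_j$ to $R(\lambda_k)$ are $O(2^{-k})$. So is
$$\sum_{j<k}R(\lambda_k)\Pi_j=\lambda_k^{-1}\sum_{j<k}\Pi_j+\lambda_k^{-1}\sum_{j<k}R(\lambda_k)\ulA\Pi_j .$$
This proves (G).
\end{proof}

\begin{corollary}
Suppose that $\ulA$ satisfies {\rm(G)} and has only finitely many eigenvalues in $\Lambda(\theta')$ for some $\theta'<\theta$. Then, for large $c'$, the operator $c'+\ulA$ has a bounded $H_\infty$-calculus with respect to $\cz\setminus\Lambda$ in $\calX^{s,\gamma}_p$, for all $1<p<\infty$ and all admissible $s$.
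\end{corollary}
\begin{proof}
Add a constant to make $\ulA$ invertible, and choose $\theta_0>\theta'$. Then $\Pi_k=0$ for large $k$, so $1-\Pi$ has finite rank and $\Lambda$ is a sector of minimal growth. Apply Theorem \ref{range}.
\end{proof}

\section{Examples: Laplacians and inverse square potentials}\label{sec:ex}

\subsection{The Dirichlet and Neumann Laplacians}

Let $\Delta$ be the Laplacian of a metric which equals $dt^2+t^2g$ near the tip. The Dirichlet and Neumann problems for $-\Delta$ are parameter-elliptic for every $\theta$. Here $J=\{0\}$ and $J=\{1\}$, respectively, so the admissible $s$ are given by
\begin{align*}
s&>\tfrac1p-2,\quad s-\tfrac1p\notin\{0,2,4,\ldots\}&&\text{(Dirichlet)},\\
s&>\tfrac1p-1,\quad s-\tfrac1p\notin\{1,3,5,\ldots\}&&\text{(Neumann)}.
\end{align*}
Let $\lambda_0\le0$ be the largest eigenvalue of $\Delta_X$ with the same boundary condition, and suppose that
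$$|\gamma|<\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_0}-1 .$$
By \cite[Section 6]{CSS}, there is only one realization. Its domain is $\calH^{2,\gamma+2}_p(\dz)\cap\ker T$, and every $\Lambda$ is a sector of minimal growth for it. By Theorem \ref{range}, a shift of $-\Delta$ has a bounded $H_\infty$-calculus in $\calX^{s,\gamma}_p$ precisely for the values of $s$ listed above. For $s\ge0$ the domain in this space is $\calX^{s+2,\gamma+2}_p$, by \eqref{regularity}. The theorem of Dore and Venni \cite{DV} now gives the following.

\begin{theorem}
Let $\gamma$ be as above, $s\ge0$ admissible, $1<p,q<\infty$, and $I$ a compact interval with left endpoint $0$. For every $f\in L_q(I,\calX^{s,\gamma}_p)$, the problem $u'-\Delta u=f$, $u(0)=0$, has a unique solution
$$u\in W^1_q(I,\calX^{s,\gamma}_p)\cap L_q(I,\calX^{s+2,\gamma+2}_p),$$
which depends continuously on $f$.
\end{theorem}

\subsection{Self-adjoint realizations}

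Let $\ulA$ be an invertible realization of a parameter-elliptic problem which is self-adjoint in $\calH^{0,0}_2(\dz)$. It need not be semibounded. Then $\spk{\lambda}\|R(\lambda)\|$ is bounded on $\partial\Lambda$, and \eqref{dunford} equals $(f1_{]0,\infty[})(\ulA)$ in the sense of the spectral theorem. By Theorem \ref{uniform},
$$\|(f1_{]0,\infty[})(\ulA)\|_{s,p}\le C\|f\|_\infty,\qquad f\in H,$$
for all $p$ and all admissible $s$. Condition (G) holds as well, with $\lambda_k\in\partial\Lambda$.

\subsection{Two coupled inverse square potentials}

Take a smooth bounded planar domain which coincides with the upper half-plane near $0$. We regard $0$ as a conical point, with polar coordinates $(t,x)$ and $X=[0,\pi]$. For $\nu\in{]0,1[}$ or $\nu\in i\,{]0,1[}$ consider
$$A_\nu=-\Delta+(\nu^2-1)t^{-2}$$
with Dirichlet conditions in $L_2=\calH^{0,0}_2$. Modulo the minimal domain, an element $u$ of the maximal domain equals $(a(u)t^{-\nu}+b(u)t^\nu)\sin x$ near $0$.

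The realization given by $a(u)=0$ has a dilation invariant model without spectrum off $[0,\infty[$, as separation of variables shows. By \cite{Kr}, every $\Lambda$ is a sector of minimal growth for it; denote its resolvent by $R^0(\lambda)$. For large $\lambda\in\Lambda$, the kernel of $\lambda-A_\nu$ on the maximal domain is spanned by a function $k_\lambda$ with $a(k_\lambda)=1$. Up to an exponentially small error it equals
$$2\Gamma(\nu)^{-1}(\sqrt{-\lambda}/2)^\nu K_\nu(t\sqrt{-\lambda})\sin x,$$
cut off near $0$, where $K_\nu$ is the Macdonald function. Consequently,
$$\|k_\lambda\|_2\asymp|\lambda|^{(\re\nu-1)/2},\qquad b(k_\lambda)=\frac{\Gamma(-\nu)}{\Gamma(\nu)}\Big(-\frac\lambda4\Big)^\nu+o(1).$$
By Green's formula, $b(R^0(\lambda)g)$ is a fixed nonzero multiple of $\int gk_\lambda$.

Now let $A=\operatorname{diag}(A_{\nu_1},A_{\nu_2})$ with $\re\nu_1=\re\nu_2$. Define $\ulA$ by $a(u)=\Theta b(u)$, where $\Theta$ is a $2\times2$ matrix of rank one. Let $m(\lambda)$ be the diagonal matrix formed by the two numbers $b(k_\lambda)$, and put $D(\lambda)=1-\operatorname{tr}(\Theta m(\lambda))$. Inserting $u=R^0(\lambda)g+k_\lambda\alpha$, $\alpha\in\cz^2$, into the condition on $u$ gives $\alpha=D(\lambda)^{-1}\Theta b(R^0(\lambda)g)$. Hence the large eigenvalues in $\Lambda$ are the zeros of $D$, and elsewhere
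\begin{equation}\label{krein}
\|R(\lambda)-R^0(\lambda)\|\asymp\frac{\|\Theta\|\,|\lambda|^{\re\nu_1-1}}{|D(\lambda)|}.
\end{equation}

\emph{Sharpness of Theorem \ref{uniform}.} Let $\nu_1=\nu_2=\nu\in{]0,1[}$ and $\Theta=\left(\begin{smallmatrix}0&\beta\\0&0\end{smallmatrix}\right)$ with $\beta>0$. Then $D=1$, and the resolvent is triangular with diagonal $R^0$. After adding a constant to $A$,
$$\|R(\lambda)\|\asymp\spk{\lambda}^{-1}(1+\beta\spk{\lambda}^\nu),\qquad\lambda\in\Lambda,$$
uniformly in $\beta$. These realizations are not sectorial, but Theorem \ref{uniform} gives
$$\|f(\ulA)\|_{s,p}\le C\sup_{\partial\Lambda}\,(1+\beta\spk{\lambda}^\nu)|f(\lambda)| .$$
For $f(\lambda)=(z-\lambda)^{-1}$ with $z\le-1$ we have $f(\ulA)=R(z)$, and both sides are comparable to $|z|^{-1}(1+\beta|z|^\nu)$. Thus neither the weight $\spk{\lambda}$ nor the first power of $\|R(\lambda)\|$ in Theorem \ref{uniform} b) can be lowered.

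\emph{A realization without sectors of minimal growth.} Let $\nu_j=i\tau_j$ with $0<\tau_j<\frac1{10}$ and $\tau_1/\tau_2$ irrational. Choose the diagonal entries of $\Theta$ so that
$$D(\lambda)=1+(-\lambda)^{i\tau_1}+(-\lambda)^{i\tau_2}+o(1).$$
On each ray other than the positive axis, the two powers have constant moduli in $[e^{-\pi/10},e^{\pi/10}]$. These two moduli and $1$ are the side lengths of a triangle. By Kronecker's theorem, $\liminf|D(\lambda)|=0$ along the ray. By \eqref{krein}, none of these rays is a ray of minimal growth, and no shift of $\ulA$ is sectorial.

On the negative axis, however, the main term of $D$ is an almost periodic function of $\log|\lambda|$ with supremum $3$. So $|D(\lambda)|\ge1$ for a relatively dense set of large values of $\log|\lambda|$, and (G) holds. Theorem \ref{splitting} therefore applies to a shift of $\ulA$, for every $\theta$.

\end{document}
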